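\documentclass[reqno,tbtags]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}
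\title[The Core Set of a Matricial Moment Functional]
{On the Core Set of a Matricial Moment Functional: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the atoms of representing measures in the truncated matricial moment problem.
Let $\Lambda\neq0$ be a moment functional on a finite-dimensional space of measurable functions with values in the Hermitian $q\times q$-matrices.
M\"adler and Schm\"udgen proved that the set of atoms $\cW(\Lambda)$ equals the core set $\cV(\Lambda)$, and they determined the ranges of the masses at each atom.

We give a short self-contained proof of their theorem, including the measurability of the core set and the termination of the recursion which defines it.
The required representing measures come from the observation that a certain convex cone is a linear subspace.
The Richter--Tchakaloff theorem and the theorem on strictly positive functionals, on which the original proof rests, become corollaries.
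\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simple proof of the main theorem of C.~M\"adler and K.~Schm\"udgen \cite{MS}.
The setting is a measurable space $(\cX,\fX)$ together with a finite-dimensional real vector space $\cE$ of measurable functions on $\cX$ whose values are Hermitian $q\times q$-matrices.
A \emph{moment functional} is a functional of the form
\[
    \Lambda(F)=\int_\cX\langle F,\dif\mu\rangle,\quad F\in\cE,
\]
with a positive matrix measure $\mu$.
In general many measures represent the same $\Lambda$.
One asks for the set $\cW(\Lambda)$ of points which are an atom of at least one of them, and for the union $\bW(\Lambda;x)$ of the ranges of their masses $\mu(\{x\})$ at a point $x$.

For $q=1$ the answer is given by the core variety of L.~Fialkow \cite{Fia}, as was shown by di~Dio and Schm\"udgen \cite{DS} and by Blekherman and Fialkow \cite{BF}.
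For arbitrary $q$, M\"adler and Schm\"udgen construct a \emph{core set} $\cV(\Lambda)$ and subspaces $\bV(\Lambda;x)$ of $\dC^q$ by a recursion, recalled in Definition~\ref{core}.
They show that the recursion terminates and produces measurable sets \cite[Theorem~8.13]{MS}.
Their main theorem \cite[Theorem~8.16]{MS} is that, for every moment functional $\Lambda\neq0$,
\begin{equation}\label{goal}
    \cW(\Lambda)=\cV(\Lambda)
    \quad\text{and}\quad
    \bW(\Lambda;x)=\bV(\Lambda;x)\quad\text{for }x\in\cW(\Lambda).
\end{equation}

The papers \cite{DS,BF,MS} all produce atoms through the theory of strictly positive functionals.
The closure of the moment cone is identified with a dual cone, the interior of this cone is described, and the result is applied to a functional induced on a space of restricted functions.
The proof in \cite{MS}, which is the only proof of \eqref{goal} known to us, needs in addition the Richter--Tchakaloff theorem, a new moment problem at each step of the recursion, and the measurability of fields of projections, which is obtained from Moore--Penrose inverses.

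We use none of these tools, nor the scalar theorem.
Two observations take their place.
First, regard $F\in\cE$ as the scalar function $(x,v)\mapsto v^*F(x)v$ on $\cX\times\dC^q$.
Then projections and determinants disappear from the recursion, and each step just passes to the zero set of one function.
Second, the evaluations at the pairs $(x,v)$ which survive the recursion generate, together with $-\Lambda$, a convex cone which is a \emph{linear subspace}.
A representing measure with a prescribed atom can be read off from this fact.
Beyond basic linear algebra and integration, the proof needs only that a proper convex cone in a finite-dimensional space lies in a half-space.

Several ingredients are borrowed.
The functionals $F\mapsto v^*F(x)v$ occur in the proof of \cite[Theorem~5.1]{MS}.
Replacing a cone of functions by the sum of a spanning subset is a device from \cite{DS,BF} and \cite[Proposition~7.9]{MS}.
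The dimension count in Theorem~\ref{stable} and the induction in Lemma~\ref{carried} have scalar forerunners in the proof of \cite[Theorem~2.8]{BF}.
Proposition~\ref{key} is a theorem of the alternative in the manner of Stiemke \cite{Sti}, and the recursion itself is a form of the facial reduction of Borwein and Wolkowicz \cite{BW}.

The note is organized as follows.

Section~\ref{prelim} fixes the notation and states the fact on convex cones.

In Section~\ref{coreset}, we rewrite the recursion in terms of pairs $(x,v)$ and deduce termination and measurability (Theorem~\ref{stable}).

In Section~\ref{atoms}, we prove \eqref{goal} (Theorem~\ref{main}).

Section~\ref{further} is not needed for the proof.
It contains two by-products and an example which shows that our bound on the length of the recursion is sharp.

Our standing assumptions are those of \cite{MS}:
\begin{itemize}
    \item $q\in\dN$, and $\cH_q$ is the real vector space of Hermitian $q\times q$-matrices,
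    \item $\fX$ is a $\sigma$-algebra on a set $\cX\neq\emptyset$ and contains every one-point set,
    \item $\cE$ is a real vector space of measurable maps $\cX\to\cH_q$ with $\dim\cE<\infty$.
\end{itemize}

\section{Preliminaries}\label{prelim}
We write $\dN=\{1,2,\dotsc\}$, $\dN_0=\dN\cup\{0\}$, and $A\succeq O$ if $A\in\cH_q$ is positive semidefinite.
For such a matrix $v^*Av=\lVert A^{1/2}v\rVert^2$, so that
\begin{equation}\label{kernel}
    \ker A=\{v\in\dC^q\colon v^*Av=0\}.
\end{equation}
For $z=(x,v)\in\cX\times\dC^q$ and $F\in\cE$ we put
\[
    \wh F(z):=\ell_z(F):=v^*F(x)v.
\]
Thus $\wh F$ is a real function on $\cX\times\dC^q$, and $\ell_z$ belongs to the dual space $\cE^*$.

Let $\mu$ be a \emph{positive matrix measure}, that is, a countably additive map from $\fX$ to the positive semidefinite matrices in $\cH_q$.
Then $\tau:=\tr\mu$ is a finite measure, and $\dif\mu=\Phi\,\dif\tau$ with a measurable density $\Phi$ such that $\Phi(x)\succeq O$ for all $x$.
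In particular,
\begin{equation}\label{mass}
    \mu(\{x\})=\tau(\{x\})\,\Phi(x),\quad x\in\cX.
\end{equation}
``Almost all $x$'' means all $x$ outside some set $N\in\fX$ with $\tau(N)=0$.
Let $u_1(x),\dotsc,u_q(x)$ be the columns of $\Phi(x)^{1/2}$.
They span $\ran\Phi(x)$, and the identity $\Phi(x)=\sum_iu_i(x)u_i(x)^*$ gives
\begin{equation}\label{columns}
    \tr(F(x)\Phi(x))=\sum_{i=1}^q\wh F(x,u_i(x)),\quad F\in\cE.
\end{equation}

We say that $\mu$ \emph{represents} $\Lambda\in\cE^*$, and write $\mu\in\cM_\Lambda$, if for each $F\in\cE$ the function $\tr(F\Phi)$ is $\tau$-integrable and
\[
    \Lambda(F)=\int_\cX\langle F,\dif\mu\rangle:=\int_\cX\tr(F\Phi)\,\dif\tau.
\]
If $\cM_\Lambda\neq\emptyset$, then $\Lambda$ is a \emph{moment functional}.
For instance, a finite sum $\sum_i\ell_{(x_i,v_i)}$ is represented by the finitely atomic measure $\sum_iv_iv_i^*\,\delta_{x_i}$.

We use the separation theorem in the following form \cite[Corollary~11.7.3]{Roc}:
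if a convex cone $C$ in a finite-dimensional real vector space $U$ is neither empty nor all of $U$, then some nonzero linear functional on $U$ is nonnegative on $C$.
Here $C$ need not be closed.

\begin{lem}\label{cone}
Let $C\neq\emptyset$ be a convex cone in $\cE^*$.
If each linear functional on $\cE^*$ which is nonnegative on $C$ vanishes on $C$, then $C$ is a linear subspace.
\end{lem}
\begin{proof}
Otherwise some nonzero linear functional on $U:=\Lin C$ is nonnegative on $C$.
It does not vanish on $C$, because $C$ spans $U$.
Any linear extension of it to $\cE^*$ contradicts the assumption.
\end{proof}

\section{The core set}\label{coreset}
Here and in the next section, $\Lambda$ is an arbitrary linear functional on $\cE$ unless more is assumed.
We recall \cite[Definitions~8.1 and~8.2]{MS}, suppressing $\Lambda$ in the notation for the intermediate objects.

\begin{dfn}\label{core}
Start with $\cV_0:=\cX$ and $\bV_0(x):=\dC^q$.
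Let $j\in\dN$.
For $x\in\cV_{j-1}$, let $P_{j-1}(x)$ be the orthogonal projection onto $\bV_{j-1}(x)$ and $P_{j-1}^\bot(x):=I-P_{j-1}(x)$.
Put
\begin{align*}
    \cN_j&:=\{F\in\ker\Lambda\colon(P_{j-1}FP_{j-1})(x)\succeq O\text{ for all }x\in\cV_{j-1}\},\\
    \cV_j&:=\{x\in\cV_{j-1}\colon\det(P_{j-1}FP_{j-1}+P_{j-1}^\bot)(x)=0\text{ for all }F\in\cN_j\},\\
    \bV_j(x)&:=\bigcap\nolimits_{F\in\cN_j}\ker\,(P_{j-1}FP_{j-1}+P_{j-1}^\bot)(x)\quad\text{for }x\in\cV_{j-1}.
\end{align*}
The \emph{core set} is $\cV(\Lambda):=\bigcap_{j\geq0}\cV_j$, and $\bV(\Lambda;x):=\bigcap_{j\geq0}\bV_j(x)$.
\end{dfn}

We add the convention $\bV_j(x):=\{0\}$ for $x\notin\cV_{j-1}$, so that the spaces $\bV_j(x)$ and $\bV(\Lambda;x)$ are defined for all $x\in\cX$.
We collect them in the sets
\[
    Z_j:=\{(x,v)\colon x\in\cX,\ v\in\bV_j(x)\},\qquad
    Z:=\{(x,v)\colon x\in\cX,\ v\in\bV(\Lambda;x)\}.
\]
Then $Z_0=\cX\times\dC^q$ and $Z=\bigcap_jZ_j$.
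For these sets the recursion takes a scalar form.

\begin{lem}\label{scalar}
For each $j\in\dN$ there is an $S_j\in\cN_j$ such that
\begin{align}
    \cN_j&=\{F\in\ker\Lambda\colon\wh F\geq0\text{ on }Z_{j-1}\},\label{N}\\
    Z_j&=\{z\in Z_{j-1}\colon\wh F(z)=0\text{ for all }F\in\cN_j\}
        =\{z\in Z_{j-1}\colon\wh S_j(z)=0\},\label{Z}\\
    \cV_j&=\{x\in\cX\colon\bV_j(x)\neq\{0\}\}.\label{V}
\end{align}
\end{lem}
\begin{proof}
Since \eqref{V} is true for $j=0$, we may assume by induction that it holds for $j-1$.
Then $\bV_{j-1}(x)=\bV_j(x)=\{0\}$ for $x\notin\cV_{j-1}$.
So only points $x\in\cV_{j-1}$ matter, and \eqref{N} restates the definition of $\cN_j$.

Choose $F_1,\dotsc,F_r\in\cN_j$ which span $\Lin\cN_j$ and set $S_j:=F_1+\dotsb+F_r\in\cN_j$.
On $Z_{j-1}$ each $\wh F_i$ is nonnegative, so a zero of $\wh S_j$ in $Z_{j-1}$ is a zero of each $\wh F_i$, hence of $\wh F$ for all $F\in\cN_j$.
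This is the second equality in \eqref{Z}.

Fix $x\in\cV_{j-1}$ and write $P:=P_{j-1}(x)$.
For $F\in\cN_j$, both summands of $A_F:=PF(x)P+P^\bot$ are positive semidefinite.
Hence \eqref{kernel} yields
\[
    \ker A_F=\{v\in\bV_{j-1}(x)\colon\wh F(x,v)=0\}.
\]
Intersecting over $F\in\cN_j$ gives the first equality in \eqref{Z}.
Now \eqref{Z} shows that $\ker A_{S_j}=\bV_j(x)\subseteq\ker A_F$ for all $F\in\cN_j$.
Thus all $A_F$ are singular if and only if $\bV_j(x)\neq\{0\}$, which is \eqref{V}.
\end{proof}

The next theorem contains \cite[Theorem~8.13]{MS} and adds a bound for $k$.

\begin{thm}\label{stable}
There is a $k\in\dN_0$, $k\leq\dim\ker\Lambda$, such that
\begin{equation}\label{chain}
    Z_0\supseteq\dotsb\supseteq Z_k=Z_{k+1}=\dotsb=Z.
\end{equation}
The sets $\cV_j$ and the spaces $\bV_j(x)$ decrease with $j$ and are equal to $\cV(\Lambda)$ and $\bV(\Lambda;x)$, respectively, for all $j\geq k$.
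Moreover,
\begin{equation}\label{Vinf}
    \cV(\Lambda)=\{x\in\cX\colon\bV(\Lambda;x)\neq\{0\}\},
\end{equation}
and the sets $\cV_j$, $j\in\dN_0$, and $\cV(\Lambda)$ belong to $\fX$.
\end{thm}
\begin{proof}
The sets $Z_j$ decrease by \eqref{Z}.
Suppose that there are points $z_j\in Z_{j-1}\setminus Z_j$ for $j=1,\dotsc,n$.
Then $\wh S_j(z_j)\neq0$, while $\wh S_i(z_j)=0$ for $i<j$.
So $S_1,\dotsc,S_n$ are linearly independent elements of $\ker\Lambda$.
Hence $Z_k=Z_{k+1}$ for some $k\leq\dim\ker\Lambda$.
By \eqref{N} and \eqref{Z}, the rule which leads from $Z_{j-1}$ to $Z_j$ does not depend on $j$.
This proves \eqref{chain}.
By \eqref{V}, the second assertion and \eqref{Vinf} follow.

By \eqref{Z} and \eqref{V}, a point $x$ lies in $\cV_j$ if and only if there is a unit vector $v$ with $\wh S_1(x,v)=\dotsb=\wh S_j(x,v)=0$.
The unit sphere of $\dC^q$ is compact, so $\cV_j$ is the zero set of the function
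\[
    x\mapsto\inf_{\lVert v\rVert=1}\ \sum_{i=1}^j\lvert v^*S_i(x)v\rvert.
\]
This function is measurable, since $v$ may be restricted to a countable dense subset of the sphere.
Thus $\cV_j\in\fX$ for all $j$, and $\cV(\Lambda)=\cV_k\in\fX$.
\end{proof}

For $j=k+1$, formulas \eqref{N} and \eqref{Z} give the following property of $Z$:
\begin{equation}\label{fixed}
    \text{if }F\in\ker\Lambda\text{ and }\wh F\geq0\text{ on }Z,\text{ then }\wh F=0\text{ on }Z.
\end{equation}

\section{The set of atoms}\label{atoms}

\begin{dfn}[{\cite[Definition~7.1]{MS}}]
For a moment functional $\Lambda$ and $x\in\cX$, let
\begin{align*}
    \cW(\Lambda)&:=\{y\in\cX\colon\mu(\{y\})\neq O\text{ for some }\mu\in\cM_\Lambda\},\\
    \bW(\Lambda;x)&:=\bigcup\nolimits_{\mu\in\cM_\Lambda}\ran\mu(\{x\}).
\end{align*}
\end{dfn}

We first show that every representing measure, atomic or not, lives on $Z$.

\begin{lem}\label{carried}
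Let $\mu\in\cM_\Lambda$.
Then $\ran\Phi(x)\subseteq\bV(\Lambda;x)$ for almost all $x$, and
\begin{equation}\label{positive}
    \Lambda(F)\geq0\quad\text{for all }F\in\cE\text{ with }\wh F\geq0\text{ on }Z.
\end{equation}
\end{lem}
\begin{proof}
We show by induction on $j$ that, for almost all $x$, the $q$ pairs $(x,u_i(x))$ lie in $Z_j$.
This is trivial for $j=0$.
If it holds for $j-1$, then by \eqref{N} all terms in
\[
    \tr(S_j(x)\Phi(x))=\sum_{i=1}^q\wh S_j(x,u_i(x))
\]
are nonnegative for almost all $x$.
The left-hand side has integral $\Lambda(S_j)=0$.
Hence, for almost all $x$, it vanishes, and so does each term on the right.
By \eqref{Z} this is the claim for $j$.
For $j=k$ we get the first assertion, and \eqref{positive} follows by integrating \eqref{columns}.
\end{proof}

Conversely, each point of $Z$ takes part in a finite representation of $\Lambda$.

\begin{prop}\label{key}
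Suppose that $\Lambda\in\cE^*$ satisfies \eqref{positive}.
Then for each $z\in Z$ there are $\epsilon>0$, $n\in\dN_0$, and $z_1,\dotsc,z_n\in Z$ such that
\[
    \Lambda=\epsilon\,(\ell_z+\ell_{z_1}+\dotsb+\ell_{z_n}).
\]
\end{prop}
\begin{proof}
Since $c\,\ell_{(x,v)}=\ell_{(x,\sqrt c\,v)}$ for $c\geq0$, the set
\[
    C:=\{\ell_{z_1}+\dotsb+\ell_{z_n}-t\Lambda\colon n\in\dN_0,\ z_1,\dotsc,z_n\in Z,\ t\geq0\}
\]
is a convex cone in $\cE^*$.
A linear functional on $\cE^*$ is the evaluation at some $F\in\cE$.
If it is nonnegative on $C$, then $\wh F\geq0$ on $Z$ and $\Lambda(F)\leq0$.
In this case $\Lambda(F)=0$ by \eqref{positive}, and then $\wh F=0$ on $Z$ by \eqref{fixed}, so the functional vanishes on $C$.
By Lemma~\ref{cone}, $C$ is a linear subspace.

As $C$ contains $\ell_z-\Lambda$, it also contains $\Lambda-\ell_z$.
That is, $\Lambda-\ell_z=\ell_{z_1}+\dotsb+\ell_{z_n}-t\Lambda$ with $z_i\in Z$ and $t\geq0$.
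Take $\epsilon:=(1+t)^{-1}$.
\end{proof}

We can now prove the main theorem of \cite{MS}.

\begin{thm}\label{main}
Let $\Lambda$ be a moment functional on $\cE$.
Then
\[
    \cW(\Lambda)=\cV(\Lambda)
    \quad\text{and}\quad
    \bW(\Lambda;x)=\bV(\Lambda;x)\quad\text{for all }x\in\cX.
\]
The set $\cW(\Lambda)$ belongs to $\fX$, and it is not empty if $\Lambda\neq0$.
\end{thm}
\begin{proof}
Let $x\in\cX$ and $\mu\in\cM_\Lambda$.
If $\tau(\{x\})=0$, then $\mu(\{x\})=O$.
Otherwise $x$ lies in no $\tau$-null set, so $\ran\mu(\{x\})=\ran\Phi(x)\subseteq\bV(\Lambda;x)$ by \eqref{mass} and Lemma~\ref{carried}.
Hence $\bW(\Lambda;x)\subseteq\bV(\Lambda;x)$.

Let $v\in\bV(\Lambda;x)$.
By Lemma~\ref{carried}, Proposition~\ref{key} applies to $z=(x,v)$.
With $z_i=(x_i,v_i)$, it says that
\[
    \nu:=\epsilon\,\Bigl(vv^*\delta_x+\sum_{i=1}^nv_iv_i^*\,\delta_{x_i}\Bigr)\in\cM_\Lambda.
\]
Since $\nu(\{x\})\succeq\epsilon\,vv^*$, the vector $v$ is orthogonal to $\ker\nu(\{x\})$.
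Therefore $v\in\ran\nu(\{x\})\subseteq\bW(\Lambda;x)$.

Thus $\bW(\Lambda;x)=\bV(\Lambda;x)$ for all $x$.
By definition, $\cW(\Lambda)$ consists of the points $x$ with $\bW(\Lambda;x)\neq\{0\}$.
So $\cW(\Lambda)=\cV(\Lambda)$ by \eqref{Vinf}, and this set is measurable by Theorem~\ref{stable}.
If it is empty, then \eqref{Vinf} and Lemma~\ref{carried} give $\Phi(x)=O$ for almost all $x$, so $\Lambda=0$.
\end{proof}

\section{Some consequences and an example}\label{further}
The first by-product is the matricial Richter--Tchakaloff theorem \cite[Theorem~5.1]{MS}; see \cite{Ric} for scalar functions and \cite{Kim} for the polynomial matrix case.
For $q=1$, it was derived from the core variety in \cite[Corollary~2.13]{BF}.

\begin{cor}
Every moment functional $\Lambda$ on $\cE$ has a representing measure $\sum_{i=1}^Nv_iv_i^*\,\delta_{x_i}$ with $N\leq\dim\cE$.
\end{cor}
\begin{proof}
By Lemma~\ref{carried} and Proposition~\ref{key}, $\Lambda$ is a nonnegative combination of functionals $\ell_z$.
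By Carath\'eodory's theorem for cones \cite[Theorem~A.35(i)]{Sch}, at most $\dim\cE^*=\dim\cE$ of them are needed.
\end{proof}

The second is an existence criterion.
Case~(a) is the first assertion of \cite[Theorem~6.4]{MS}, and case~(b) is a matrix version of the criterion in \cite[Theorem~2.10]{BF}.

\begin{cor}
A functional $\Lambda\in\cE^*$ is a moment functional if and only if it satisfies \eqref{positive}.
This holds in each of the following cases:
\begin{enumerate}[(a)]
    \item $\Lambda(F)>0$ for all $F\in\cE\setminus\{O\}$ such that $F(x)\succeq O$ on $\cX$.
    \item $\cV(\Lambda)\neq\emptyset$, and $\Lambda(H)>0$ for some $H\in\cE$ which is positive definite at every point of $\cX$.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence follows from Lemma~\ref{carried} and Proposition~\ref{key}.

(a): Here $\cN_1=\{O\}$, so $Z_1=Z_0$.
Hence $Z=\cX\times\dC^q$, and \eqref{positive} is clear.

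(b): Suppose that $\wh F\geq0$ on $Z$ and $\Lambda(F)<0$.
Then $G:=\Lambda(H)F-\Lambda(F)H$ lies in $\ker\Lambda$, and $\wh G(x,v)>0$ for all $(x,v)\in Z$ with $v\neq0$.
Such pairs exist by \eqref{Vinf}.
This contradicts \eqref{fixed}.
\end{proof}

For $\Lambda\neq0$, Theorem~\ref{stable} shows that the recursion stops after at most $\dim\cE-1$ steps.
A scalar example attaining this bound is given in \cite{BF}.
For matrices, one point suffices, as we see by adapting an example from semidefinite programming \cite[Example~2]{Stu}.

\begin{exm}
Let $\cX$ be a single point and $q\geq2$.
Denote by $e_i$ the standard basis vectors of $\dC^q$ and set $e_{ij}:=e_ie_j^*$.
Let $\cE$ be spanned by
\[
    F_1:=e_{11},\qquad
    F_i:=e_{ii}+e_{i-1,q}+e_{q,i-1}\quad(1<i<q),\qquad
    F_q:=e_{qq},
\]
and let $\Lambda(F):=e_q^*Fe_q$.
Then $\dim\cE=q$, and $\ker\Lambda$ consists of the matrices $F=\sum_{i<q}a_iF_i$ with real $a_i$.

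Suppose that $1\leq j<q$ and $\bV_{j-1}=\Lin\{e_j,\dotsc,e_q\}$.
The compression of $F$ to this space has the diagonal $(a_j,\dotsc,a_{q-1},0)$ and the last row $(a_{j+1},\dotsc,a_{q-1},0,0)$.
It is positive semidefinite exactly when $a_j\geq0$ and $a_{j+1}=\dotsb=a_{q-1}=0$, and then it equals $a_je_{jj}$.
Hence $\bV_j=\Lin\{e_{j+1},\dotsc,e_q\}$ by \eqref{Z}.
So the final space $\dC e_q$ is reached only after $q-1=\dim\cE-1$ steps, although $\cV_j=\cX$ for all $j$.
\end{exm}

\end{document}
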